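# HQET quark-gluon vertex beyond one loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** The off-shell HQET quark-gluon vertex is extended beyond one loop, for any covariant gauge and any space-time dimension. An exact spectral representation gives, at every loop order $L$ and for arbitrary momenta, all terms proportional to $C_R^L$ and $C_R^{L-1}$, where $C_R$ is the Casimir invariant of the heavy quark. For the longitudinal part we also obtain all terms with the highest power of the number of light flavours. At zero gluon momentum the complete two-loop vertex is calculated in closed form.

## 1 Introduction

At leading order in $1/m$, Heavy Quark Effective Theory (HQET) [1] replaces a heavy quark by a straight Wilson line along its velocity $v$. The basic three-point function of the theory is the quark-gluon vertex $ig_0t^a\Gamma^\mu$. Davydychev and Grozin [2] found it at one loop for general momenta, gauge parameter and dimension $d=4-2\varepsilon$. The one-loop vertex with a finite quark mass is also known [3].

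Higher-order results exist for the vertices of massless QCD [4, 5] and for the HQET propagator [6, 7]. Vertex integrals for a current with two velocities were studied in [8]. We know of no calculation of the off-shell HQET quark-gluon vertex that goes beyond [2].

Let $\omega,\omega'$ be the residual energies of the incoming and outgoing quark, and $q$ the gluon momentum. We put

$$E=-\omega,\quad E'=-\omega',\quad \delta=E'-E,\quad s=-q^2,\quad Q^2=s+\delta^2 ,$$

and work below the thresholds, at $E,E',s>0$. The vertex has a longitudinal part $A$ and a transverse part $B$:

$$\Gamma^\mu=A\,v^\mu+B\,\frac{(\omega'-\omega)q^\mu-q^2v^\mu}{Q^2}. \tag{1}$$

Only $A$ contributes when $q$ is parallel to $v$. The heavy quark belongs to an irreducible representation with $t^at^a=C_R$, so that $C_R=C_F$ in QCD. There are $n_l$ massless flavours.

Loop integrals are Euclidean, with $\int_l=\int d^dl/\pi^{d/2}$, $l_0=l\cdot v$ and $iq_0=\delta$. The gluon propagator is $D_{\mu\nu}(l)=(\delta_{\mu\nu}-\xi l_\mu l_\nu/l^2)/l^2$. We abbreviate

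$$h=g_0^2/(4\pi)^{d/2},\qquad N=C_Ah/2 .$$

We obtain three results, each valid for all $d$ and $\xi$.

1. For arbitrary momenta and any number $L$ of loops, we find the $C_R^L$, $C_R^{L-1}C_A$ and $C_R^{L-1}T_Fn_l$ terms of the whole vertex, Eqs. (15)–(19). The case $L=1$ is the result of [2].
2. For arbitrary momenta and any $L$, we find the $n_l^{L-1}$ terms of $A$, Eq. (23).
3. At $q=0$, we find all five colour structures of the two-loop vertex, Eqs. (24)–(26).

At $q\ne0$ the two-loop vertex remains incomplete. We have not calculated its $C_A^2$ term or the $C_AT_Fn_l$ term of $B$.

Two exact relations are derived in Sect. 2, and the integrals are treated in Sect. 3. The results for the vertex are given in Sect. 4 and summarized in Sect. 5. Appendices A and B contain the evaluation of the diagrams.

## 2 Exact relations

### 2.1 Spectral representation

Let $W=P\exp\bigl(ig_0\int_0^tA_0\,d\tau\bigr)$. The heavy-quark propagator is

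$$S(E)=\int_0^\infty dt\,e^{-Et}\langle W\rangle=\frac1{E+\Sigma(E)} .$$

Switch on a weak source $J$ which produces the mean field $b^a_\mu e^{iq\cdot x}$, and write

$$\log\langle W\rangle_J=w(t)+ig_0b^a_\mu t^aF^\mu(t,q)+O(J^2). \tag{2}$$

From three loops on, $t^aF^\mu$ is shorthand for a polynomial in the generators. The term $w$ is proportional to the unit matrix, so the linear response of $\langle W\rangle_J$ is $e^w$ times the second term of (2). Therefore

$$S(E')\Gamma^\mu S(E)=\int_0^\infty dt\,e^{-E't}e^{w(t)}F^\mu(t,q).$$

Define a reduced vertex $\hat\Gamma^\mu=v^\mu+\hat\Gamma_1^\mu+\hat\Gamma_2^\mu+\dots$ by

$$\frac{\hat\Gamma^\mu}{EE'}=\int_0^\infty dt\,e^{-E't}F^\mu(t,q).$$

Multiplying $F^\mu$ by $e^{-\lambda t}$ shifts $E$ and $E'$ by $\lambda$ at fixed $q$. Multiplying it by $t^\eta$ thus corresponds to the operation

$$[f]_\eta=\frac1{\Gamma(-\eta)}\int_0^\infty\frac{d\lambda}{\lambda^{1+\eta}}\,f(E+\lambda,E'+\lambda),\qquad [f]_0=f, \tag{3}$$

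continued analytically in $\eta$. By dimensional analysis, $e^w=\sum_jc_jt^{2j\varepsilon}$. The tree term of $\hat\Gamma^\mu$ is summed using $1/(EE')=(1/E-1/E')/\delta$. The result is

$$\Gamma^\mu=v^\mu\left(1+\frac{\Sigma(E')-\Sigma(E)}{\delta}\right)+\frac1{S(E)S(E')}\sum_jc_j\left[\frac{\hat\Gamma^\mu-v^\mu}{EE'}\right]_{2j\varepsilon}. \tag{4}$$

The first term is the static version of the spectral ansatz of the gauge technique [9].

Equation (4) is useful because the colour factors in (2) are restricted by non-abelian exponentiation [10]. We follow the replica argument of [11]. For $n$ independent copies of the theory, the Magnus and Baker–Campbell–Hausdorff series give

$$\langle W\rangle_J^n=\langle\exp(X^at^a)\rangle_J .$$

A term of $X^a$ with $k$ fields contains $g_0^k$ and a tree of $k-1$ structure constants. After summing over replicas, each connected component of a diagram is a polynomial in $n$ which vanishes at $n=0$. The term linear in $n$, which is $\log\langle W\rangle_J$, is therefore a sum of connected colour graphs contracted with symmetrized products of generators.

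Consider such a graph with $m$ generators, $e=0$ or $1$ external gluons, and $\ell$ loops. It is of order $g_0^{2m+e-2+2\ell}$, so it contributes at $L=m-1+\ell$ loops. A tree with at least three legs contains an $f^{abc}$ attached to two generators, and it vanishes on symmetrization. Hence

$$m\le L,\qquad\text{except for the one-loop term }w_1\text{ and the tree term of }F^\mu. \tag{5}$$

This has two consequences.

*The functions $\hat\Gamma_1$ and $\hat\Gamma_2$ do not depend on the representation.* By (5), only the case $L=m=2$ needs attention. It requires a $d^{abc}$ from a quark triangle, which cancels by Furry's theorem. We may therefore calculate $\hat\Gamma_{1,2}$ by formally setting $C_R=0$ in the vertex.

*The $C_R^L$ and $C_R^{L-1}$ terms of (4) involve only $w_1$, $w_2$ and $\hat\Gamma_1$.* Assign to each graph the number $2L+e-m$, which is additive in products. It is 0 for $w_1$ and for the tree vertex, 2 for $w_2$ and $\hat\Gamma_1$, and at least 3 for all other graphs. The terms $C_R^Lt^a$ and $C_R^{L-1}t^a$ correspond to the totals 0 and 2. All other products have degree at most $2L-2$ in the generators.

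### 2.2 Longitudinal gluon insertion

We need a convenient form of the Slavnov–Taylor identity [12]. Let

$$(X\times Y)^a=f^{abc}X^bY^c,\qquad \nabla_\mu=\partial_\mu+g_0A_\mu\times{},\qquad M=\partial\cdot\nabla,\qquad f=\partial\cdot A .$$

The change of variables $A\to A+\nabla M^{-1}j$ moves $A$ along its gauge orbit and shifts $f$ by $j$. Take $j=\partial^2\chi+g_0f\times\chi$, with $\chi$ infinitesimal. This is a translation plus a rotation of $f$, so it preserves the Faddeev–Popov measure.

The gauge-fixing term changes by $\int f\,\partial^2\chi/(1-\xi)$. This is the insertion of an amputated gluon with wave function $\partial_\mu\chi$. Since $M\chi=j+g_0A_\mu\times\partial_\mu\chi$, the response of $\langle W\rangle$ to this gluon equals

$$ig_0\bigl\langle(\chi+\theta)(t)\,W-W\,(\chi+\theta)(0)\bigr\rangle,\qquad \theta=g_0M^{-1}(\partial_\mu\chi\times A_\mu). \tag{6}$$

The two end-point terms are related by reversing the line, which exchanges $E$ and $E'$. The field $\theta$ depends only on $\partial_\mu\chi$. The choice $\chi=b\,x_0$ therefore gives the vertex at $q=0$ directly.

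## 3 Integrals

### 3.1 Triangle integrals

With $k=l+q$ and $H=E-il_0$, define

$$U(n;a,b)=\int_l\frac1{H^n(l^2)^a(k^2)^b}=\frac{2^n\Gamma(\kappa_0)}{\Gamma(n)\Gamma(a)\Gamma(b)}\int_0^\infty\!\!\int_0^\infty\frac{dy\,dy'\,y^{a-1}y'^{\,b-1}(y+y')^{\kappa_0-d/2}}{(1+2Ey+2E'y'+syy')^{\kappa_0}}, \tag{7}$$

where $\kappa_0=n+a+b-d/2$. Up to a factor $(-1)^{n+a+b}$, this is the integral $V$ of [2], where the parametric form is given. The cases $b=0$ and $n=0$ are

$$I(n,a)=2^n(2E)^{d-n-2a}\frac{\Gamma(n+2a-d)\Gamma(d/2-a)}{\Gamma(n)\Gamma(a)},$$

$$G(a,b)=s^{d/2-a-b}\frac{\Gamma(a+b-d/2)\Gamma(d/2-a)\Gamma(d/2-b)}{\Gamma(a)\Gamma(b)\Gamma(d-a-b)} .$$

We write $\mathcal I=I(1,1)$, $\mathcal I'=\mathcal I|_{E\to E'}$, $\Delta=(\mathcal I'-\mathcal I)/\delta$, $G=G(1,1)$, $U=U(1;1,1)$ and $U_2=U(2;1,1)$.

We use two recurrence relations of [2]:

$$(d-n-2a-b)U(n;a,b)+nE\,U(n+1;a,b)+b\bigl[sU(n;a,b+1)-U(n;a-1,b+1)\bigr]=0, \tag{8}$$

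$$\frac\Omega2U_2+(d-4)(E+E')U=(d-3)\left[2G+\frac{\mathcal I}{2E}+\frac{\mathcal I'}{2E'}\right], \tag{9}$$

where $\Omega=4EE'-s=(E+E')^2-Q^2$. Relation (8) has a mirror image under $(E,a)\leftrightarrow(E',b)$.

### 3.2 Master integral

At fixed $\delta$ and $Q$ we have $U_2=-2\,\partial U/\partial(E+E')$, so (9) is a first-order differential equation. Its homogeneous solution $\Omega^{-\varepsilon}$ is excluded, because (7) is regular at $\Omega=0$. Hence

$$U=\int_0^1\frac{dx\,x^{\varepsilon-1}}{\sigma}\Bigl\{\Gamma(2\varepsilon)\Gamma(1-\varepsilon)\bigl[(\sigma-\delta)^{-2\varepsilon}+(\sigma+\delta)^{-2\varepsilon}\bigr]-(d-3)G\Bigr\}, \tag{10}$$

where $\sigma=\sqrt{Q^2+x\Omega}$. The integral converges for $\varepsilon>0$ and is continued analytically to other $\varepsilon$. At $d=4$, Eq. (9) gives

$$U_2=\frac4\Omega\log\frac{4EE'}s,\qquad U=\int_0^\infty d\lambda\,U_2(E+\lambda,E'+\lambda). \tag{11}$$

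### 3.3 Two-loop integrals at $q=0$

Here we set $E=1$ and use

$$p=k-l,\quad x=ik_0,\quad y=il_0,\quad z=x-y,\quad H_1=1-x,\quad H_2=1-y .$$

The integrals contain powers of $k^2,l^2,p^2,H_1,H_2$. As in [6], they are elementary when one denominator is absent.

**Without $p^2$** they factorize into the integrals $I(1,a)=\rho_a\mathcal I$, with

$$\rho_1=1,\qquad\rho_2=\frac{d-3}2,\qquad\rho_3=\frac{(d-3)(d-5)}8 .$$

In the numerator one sets $x=y=1$. We shall need the combinations $\alpha_1=1+\xi\rho_2$ and $\alpha_2=\rho_2+\xi\rho_3$.

**Without $H_2$** the $l$ integral is massless. The result is expressed through $m_j=G|_{s=1}\,I(1,j+2-d/2)$, where

$$m_2\equiv u=\frac{\Gamma(1+4\varepsilon)\Gamma^2(-\varepsilon)}{(d-3)(d-6)}(2E)^{-4\varepsilon},\qquad m_3=-\frac{2d-9}{d-8}\,u. \tag{12}$$

Numerators are reduced by projection. For a scalar integrand $\phi$ and $k^2=1$,

$$\int_l l_\mu\phi=k_\mu\int_l k\cdot l\,\phi,\qquad \int_l l_\mu l_\nu\phi=\frac{\delta_{\mu\nu}-k_\mu k_\nu}{d-1}\int_l\bigl[l^2-(k\cdot l)^2\bigr]\phi+k_\mu k_\nu\int_l(k\cdot l)^2\phi .$$

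**Without $l^2$** the $l$ integral of $1/(H_2(p^2)^c)$ gives $\rho_c\mathcal IH_1^{d-1-2c}$ and sets $z=-H_1$ in the numerator. What remains is $n_{r,a}=\mathcal I\,I(3-d-r,a)$. The required values are

$$n_{-1,2}=\tfrac12n_{-2,2}=(d-6)u,\qquad n_{-3,1}=\frac{n_{-3,2}}{2d-9}=\frac{2(d-6)}{d-5}u,\qquad n_{1,3}=\tfrac14(d-2)(d-3)u,$$

$$n_{0,3}=\tfrac12(d-3)(d-4)u,\qquad n_{-1,3}=\tfrac12(d-4)(2d-9)u,\qquad n_{-2,3}=(d-5)(2d-9)u .$$

The cases without $H_1$ or $k^2$ follow from $k\leftrightarrow l$.

The only other integrals we meet are

$$J_{ab}=J_{ba}=\int_k\int_l\frac1{H_1H_2(k^2)^a(l^2)^bp^2}.$$

Integration by parts [13] with $\partial_k\cdot p$ gives

$$(d-3-a)J_{ab}=a\bigl(\rho_{a+1}\rho_b\mathcal I^2-J_{a+1,b-1}\bigr)+(2d-2a-2b-3)\left.\frac{G(b,1)}{G}\right|_{s=1}m_{a+b-1}. \tag{13}$$

Take (13) at $(a,b)=(1,2)$. Also add its $(2,2)$ case to twice its $(1,3)$ case. This yields the two combinations that occur in the vertex:

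$$J_{12}=\frac{d-3}4\mathcal I^2-(2d-9)u,\qquad 2J_{13}+J_{22}=(d-5)\left[\frac{d-3}4\mathcal I^2+(2d-11)m_3\right]. \tag{14}$$

## 4 HQET quark-gluon vertex

### 4.1 General results

The one-loop expressions of [2] contain $1/\Omega$ and $1/\Omega^2$, which are inconvenient in (3). These denominators disappear when $U_2$ is included in the basis. In Appendix A we find

$$\hat A_1=N\left\{\frac{4-\xi}2G-(E+E')U+\frac\xi2EE'U_2\right\}, \tag{15}$$

$$\begin{aligned}\hat B_1=N\Bigl\{&(E+E')U-2G-\Delta\\&+\xi\frac{Q^2}s\Bigl[(d-4)(E+E')U+EE'U_2-(2d-7)G-\frac{d-3}2\Delta\Bigr]\\&-\frac{\xi^2Q^2}2\frac\partial{\partial s}\bigl(EE'U_2-G\bigr)\Bigr\},\end{aligned} \tag{16}$$

where $\partial/\partial s$ is taken at fixed $E$ and $E'$.

The exponent $w$ is taken from Eq. (10) of [6]. With $r=\Gamma^2(1+2\varepsilon)/\Gamma(1+4\varepsilon)$, it reads

$$\begin{aligned}w_1={}&c\,t^{2\varepsilon},\qquad c=-C_Rh\,2^{-2\varepsilon}\Gamma(-\varepsilon)\Bigl(\xi+\frac2{d-3}\Bigr),\\ w_2={}&C_Rh^2\Bigl(\frac t2\Bigr)^{4\varepsilon}\frac{\Gamma^2(-\varepsilon)}{(d-3)(d-6)}\Bigl\{\frac{2(d-2)}{2d-7}T_Fn_l+C_A\Bigl[\frac{2(d-6)}{d-3}\alpha_1r\\&-\frac{5d^2-31d+54}{2(d-3)(2d-7)}-\frac{2d-7}2\xi-\frac{d^2-9d+16}8\xi^2\Bigr]\Bigr\}.\end{aligned} \tag{17}$$

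By Sect. 2.1, the $C_R^L$ and $C_R^{L-1}$ terms at all loop orders are generated by

$$\boxed{\;\Gamma^\mu=v^\mu\left(1+\frac{\Sigma(E')-\Sigma(E)}\delta\right)+\frac1{S_1(E)S_1(E')}\sum_{j=0}^\infty\frac{c^j}{j!}\left[\frac{\hat\Gamma_1^\mu}{EE'}\right]_{2j\varepsilon}\;} \tag{18}$$

Here $1/(E+\Sigma)$ is the Laplace transform of $e^{w_1}(1+w_2)$, and

$$S_1(E)=\sum_{j=0}^\infty\frac{c^j\,\Gamma(1+2j\varepsilon)}{j!\,E^{1+2j\varepsilon}}.$$

The quantities $G$, $s$ and $Q$ do not change under the shift in (3). Hence $[\hat\Gamma_1^\mu/(EE')]_\eta$ is obtained from (15) and (16) by four replacements:

$$\begin{aligned}1&\to\Gamma(1+\eta)\,\frac{E^{-1-\eta}-E'^{\,-1-\eta}}\delta\qquad\text{(in the terms with }G),\\ EE'U_2&\to\Gamma(2+\eta)\,U(2+\eta;1,1),\\ \Delta&\to-\frac{\Gamma(1+2\varepsilon+\eta)}{\Gamma(1+2\varepsilon)\,\delta}\left\{\frac{\mathcal I}{E^{2+\eta}}\,{}_2F_1\!\left(1,1+2\varepsilon+\eta;1+2\varepsilon;1-\frac{E'}E\right)-(E\leftrightarrow E')\right\},\\ (E+E')U&\to[U/E]_\eta+[U/E']_\eta .\end{aligned} \tag{19}$$

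The first three follow from $[E^{-n}]_\eta=E^{-n-\eta}\Gamma(n+\eta)/\Gamma(n)$, with one Feynman parameter in the third. The fourth is the double integral defined by (3) and (10). Thus the same four functions suffice at every loop order.

In four dimensions the series can be summed. Let $a_s=\alpha_s(\mu)/(4\pi)$ in the $\overline{\rm MS}$ scheme. The factors $e^w$ and $\hat\Gamma$ are renormalized separately, by the heavy-quark constant $Z_Q$ and by $\hat Z=(Z_\alpha Z_A)^{-1/2}$. Here $Z_\alpha$ and $Z_A$ renormalize $\alpha_s$ and the gluon propagator. From (15) and (16),

$$\begin{aligned}\hat A_{1\rm r}&=\frac{C_Aa_s}2\Bigl\{\frac{4-\xi}2\Bigl(2-\log\frac s{\mu^2}\Bigr)-(E+E')U+\frac\xi2EE'U_2\Bigr\},\\ \hat B_{1\rm r}&=\frac{C_Aa_s}2\Bigl\{(E+E')U-2K+\xi\frac{Q^2}s(EE'U_2+2-K)-\frac{\xi^2Q^2}2\Bigl(EE'\frac{\partial U_2}{\partial s}+\frac1s\Bigr)\Bigr\},\end{aligned} \tag{20}$$

where $K=[E'\log(4E'^2/s)-E\log(4E^2/s)]/\delta$, and $U$, $U_2$ are given by (11).

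The renormalized $w_1$ is $4C_Ra_s+\eta\log(\mu te^{\gamma_E}/2)$, with $\eta=2(2+\xi)C_Ra_s$. The second term of (18) therefore becomes

$$e^{-4C_Ra_s}\left(\frac2{\mu e^{\gamma_E}}\right)^{\eta}\frac{(EE')^{1+\eta}}{\Gamma^2(1+\eta)}\left[\frac{\hat\Gamma^\mu_{1\rm r}}{EE'}\right]_\eta . \tag{21}$$

Its two-loop part is

$$\Bigl(\eta\log\frac{4EE'}{\mu^2}-4C_Ra_s\Bigr)\hat\Gamma^\mu_{1\rm r}+\eta EE'\int_0^\infty d\lambda\,\log\frac{2\lambda}\mu\;\frac d{d\lambda}\frac{\hat\Gamma^\mu_{1\rm r}(E+\lambda,E'+\lambda)}{(E+\lambda)(E'+\lambda)}. \tag{22}$$

The integrand is elementary except for the terms $U/E$ and $U/E'$. For $U/E$, an integration by parts turns the integral into

$$\frac1E\left\{\int_0^\infty d\lambda\,U_2(E+\lambda,E'+\lambda)\log\Bigl(1+\frac E\lambda\Bigr)-U\log\frac{2E}\mu\right\},$$

and similarly for $U/E'$. Thus (22) is a single integral of elementary functions.

### 4.2 Light-quark loops

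At $L$ loops, the power $n_l^{L-1}$ arises in (6) only from one gluon line carrying $L-1$ quark loops. A quark loop with three or more gluons costs at least one more factor $g_0^2$.

Such a line is the transverse projector times $\kappa^{L-1}/(l^2)^\nu$, where

$$\nu=1+(L-1)\varepsilon,\qquad \kappa=-2hT_Fn_l\,\frac{d-2}{d-1}\,G|_{s=1}.$$

Let $u_n=U(n;\nu,1)$, and let $\bar u_n$ be the same function with $E\leftrightarrow E'$. For $L\ge2$, Appendix A gives

$$\hat A_L\big|_{n_l^{L-1}}=N\kappa^{L-1}\Bigl\{\frac{3d-4-2\nu}{2(d-1-\nu)}G(\nu,1)-E'u_1-E\bar u_1+\frac{EE'}{2\nu\delta}\bigl[(d-3-2\nu)(u_1-\bar u_1)+E'u_2-E\bar u_2\bigr]\Bigr\}. \tag{23}$$

The rest of the $n_l^{L-1}$ term of $A$ comes from the first term of (4), with

$$\Sigma\to C_Rh\,\kappa^{L-1}\bigl[I(1,\nu)+E^2I(1,\nu+1)\bigr].$$

Continued to $Q=0$, these expressions give the whole vertex for $q$ parallel to $v$ at this order in $n_l$.

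### 4.3 $q=0$ at two loops

At $q=0$ we have $\hat A_L\propto E^{-2L\varepsilon}$, and the operation (3) is elementary. Through two loops, (4) reads

$$A=1+\frac{d\Sigma}{dE}+\hat A_1\left[1+\left(2-\frac{2d-9}{(d-5)r}\right)\frac{\Sigma_1}E\right]+\hat A_2, \tag{24}$$

where $\Sigma_1=C_Rh\alpha_1\mathcal I$ and $\hat A_1=-2N\alpha_2\mathcal I/E$. The two-loop $\Sigma$ follows from (17).

The diagrams of Appendix B sum to

$$\boxed{\;\hat A_2=\frac{C_A^2h^2}2\left\{\frac{(d-3)\bigl(3+(d-4)\xi\bigr)}4\frac{\mathcal I^2}{E^2}+(k_0+k_1\xi+k_2\xi^2)\,u\right\}-2C_AT_Fn_lh^2\,\frac{d-2}{d-8}\,u\;} \tag{25}$$

where $u$ is defined in (12), and the coefficients are

$$\begin{aligned}k_0&=-\frac{d^2-4d-20}{2(d-8)}-\frac{2(d-4)(2d-11)}{d-5},\\ k_1&=-\frac{2d^3-34d^2+169d-242}{2(d-8)}-\frac{(d-4)(d-6)(3d-11)}{2(d-5)},\\ k_2&=-\frac{(2d-9)(3d^2-25d+46)}{16}.\end{aligned} \tag{26}$$

The $\varepsilon$ expansions are

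$$\hat A_1=C_Ah\,(2E)^{-2\varepsilon}e^{-\gamma_E\varepsilon}\,\frac{4-\xi-2\varepsilon\xi}{4\varepsilon}\Bigl(1+\tfrac52\zeta_2\varepsilon^2+\dots\Bigr),$$

$$\begin{aligned}\hat A_2=h^2(2E)^{-4\varepsilon}e^{-2\gamma_E\varepsilon}\Bigl\{&C_A^2\Bigl[\frac{68-18\xi+3\xi^2}{32\varepsilon^2}+\frac{18-71\xi+14\xi^2}{32\varepsilon}+\frac{430+31\xi+20\xi^2}{64}+\frac{420-162\xi+27\xi^2}{32}\zeta_2\Bigr]\\&-C_AT_Fn_l\Bigl[\frac1{2\varepsilon^2}-\frac1{4\varepsilon}+\frac98+\frac92\zeta_2\Bigr]+O(\varepsilon)\Bigr\}.\end{aligned}$$

To renormalize, substitute $h=a_sZ_\alpha\mu^{2\varepsilon}e^{\gamma_E\varepsilon}$ and $1-\xi\to Z_A(1-\xi)$, with

$$Z_\alpha=1-\Bigl(\frac{11}3C_A-\frac43T_Fn_l\Bigr)\frac{a_s}\varepsilon,\qquad Z_A=1+\Bigl(\frac{10+3\xi}6C_A-\frac43T_Fn_l\Bigr)\frac{a_s}\varepsilon .$$

The pole part of $\log\hat A$ is then

$$C_A\frac{4-\xi}{4\varepsilon}a_s+\Bigl\{C_A^2\Bigl[-\frac{26-5\xi+\xi^2}{16\varepsilon^2}+\frac{134-45\xi+6\xi^2}{96\varepsilon}\Bigr]+C_AT_Fn_l\Bigl[\frac1{2\varepsilon^2}-\frac5{12\varepsilon}\Bigr]\Bigr\}a_s^2. \tag{27}$$

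This equals $-\frac12\log(Z_\alpha Z_A)$ with the known two-loop QCD constants (collected, for example, in [5]). Those two-loop constants were not used in deriving (25). The agreement therefore tests eight coefficients: two poles for each power of $\xi$, and two for the $n_l$ term.

The finite part at $\mu=2E$ is

$$\hat A_{\rm r}=1-\frac\xi2C_Aa_s+\Bigl\{C_A^2\Bigl[\frac{430+31\xi+20\xi^2}{64}+\frac{20-18\xi+3\xi^2}8\zeta_2\Bigr]-C_AT_Fn_l\Bigl(\frac98+2\zeta_2\Bigr)\Bigr\}a_s^2. \tag{28}$$

## 5 Conclusion

The exact relation (4) expresses the HQET quark-gluon vertex through the heavy-quark propagator and a reduced vertex, which is independent of the representation through two loops. For general momenta it gives the two highest powers of $C_R$ at every order, Eqs. (18) and (19), and their four-dimensional sum (21).

The identity (6) gives the highest power of $n_l$ in the longitudinal part, Eq. (23). It also gives the complete two-loop vertex at $q=0$, Eqs. (24)–(26). To complete the two-loop vertex for general momenta, one still needs the $C_A^2$ part of $\hat\Gamma_2^\mu$ and the $n_l$ part of $\hat B_2$.

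## Appendix A One-loop diagrams

**Longitudinal part.** At lowest order, (6) receives contributions from $\langle\theta\rangle$ and from the contraction of $\theta$ with one field of $W$:

$$\hat A_1=2N\int_l\frac{q_\mu D_{\mu\nu}(l)q_\nu}{s\,k^2}-\frac N\delta\bigl(E'Y-E\bar Y\bigr),\qquad Y=\int_l\frac{iq_\mu D_{\mu0}(l)}{k^2H}.$$

The bar means $E\leftrightarrow E'$. For $D_{\mu\nu}=\delta_{\mu\nu}/l^2$ the result is $N[2G-(E+E')U]$.

For a transverse propagator with $1/(l^2)^\nu$, use $2q\cdot l=k^2-l^2-s$, $il_0=E-H$, and the mirror image of (8). The first integral equals

$$\frac{(d-1)(d-2)}{4\nu(d-1-\nu)}G(\nu,1),$$

and

$$Y=\delta\,u_1-\frac E{2\nu}\bigl[(d-3-2\nu)u_1+E'u_2\bigr]+\frac{d-2-2\nu}{2\nu}G(\nu,1).$$

This gives (23). Adding $1-\xi$ times the first case to $\xi$ times the transverse case with $\nu=1$ gives (15).

**Contraction with $v$.** For $k=p+l$, let $e_1,e_2,e_3$ be the polarizations of the legs $k,p,l$. The three-gluon vertex is

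$$T(e_1,e_2,e_3)=(k+l)\cdot e_2\;e_1\cdot e_3-(k+p)\cdot e_3\;e_1\cdot e_2+(p-l)\cdot e_1\;e_2\cdot e_3 .$$

It satisfies $T(v,v,v)=0$. With $(\Pi_k)_{\mu\nu}=k^2\delta_{\mu\nu}-k_\mu k_\nu$, it also satisfies

$$T(k,e_2,e_3)=e_2(\Pi_p-\Pi_l)e_3,\quad T(e_1,p,e_3)=e_1(\Pi_k-\Pi_l)e_3,\quad T(e_1,e_2,l)=e_1(\Pi_p-\Pi_k)e_2. \tag{29}$$

At $C_R=0$ the abelian diagram gives $-N\alpha_1\Delta$. The non-abelian diagram has $p=q$ and equals

$$N\int_l\frac{iT(D(k)v,v,D(l)v)}H=N(-\xi Y_1+\xi^2Y_2).$$

With $x=ik_0$ and $y=il_0$, Eq. (29) gives

$$Y_1=\int_l\frac1H\left[\frac{x(Q^2-y^2-l^2)}{k^4l^2}+\frac{y(Q^2-x^2-k^2)}{k^2l^4}\right],\qquad Y_2=-i\int_l\frac{xy\;v\Pi_ql}{Hk^4l^4}.$$

In $Y_1$ put $x=E'-H$ and $y=E-H$. Then use (8), its mirror image, and

$$\int_l\frac{\{1,\;y,\;y^2\}}{k^4l^2}=\frac Gs\Bigl\{3-d,\;\frac{(d-2)\delta}2,\;-\frac{s+d\,\delta^2}4\Bigr\}.$$

This gives

$$\begin{aligned}sY_1={}&-(Q^2-EE')\bigl[(d-4)(E+E')U-2(d-3)G\bigr]-EE'(2Q^2-E^2-E'^2)U_2\\&+\frac{d-3}2\bigl[(E'-2E)\mathcal I'+(E-2E')\mathcal I\bigr]-\Bigl(\frac s2+\delta^2\Bigr)G .\end{aligned}$$

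Applying (9) to the part of the first term proportional to $EE'$, we get

$$sY_1=-Q^2\bigl[(d-4)(E+E')U+EE'U_2-2(d-3)G\bigr]+\delta^2\Bigl(\frac{d-3}2\Delta-G\Bigr)-\frac s2(EE'U_2+G).$$

In $Y_2$, introduce Schwinger parameters $\alpha,\beta$ for $l^2,k^2$. The vector $v\Pi_q$ is orthogonal to $q$, and $v\Pi_qv=Q^2$. Gaussian integration by parts therefore replaces $v\Pi_ql$ by $Q^2\partial_{l_0}/(2(\alpha+\beta))$, acting on $xy/H=EE'/H-E-E'+H$. The resulting factor $\alpha\beta/(\alpha+\beta)$ is equivalent to $-\partial/\partial s$. Hence

$$Y_2=-\frac{Q^2}2\frac\partial{\partial s}(EE'U_2-G).$$

Finally, $\hat B_1=N(-\alpha_1\Delta-\xi Y_1+\xi^2Y_2)-\hat A_1$, which is (16).

## Appendix B Two-loop diagrams at $q=0$

Take $\chi=bx_0$, $C_R=0$ and $E=1$ in (6), and use the notation of Sect. 3.3. Then $\hat A=1+2X$, where $b^at^aX$ is the Laplace transform of $\langle\theta(t)W\rangle$. With $\mathcal D=(-\partial^2)^{-1}$,

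$$\theta=-g_0\sum_{j\ge0}\bigl(g_0\mathcal D\,\partial_\mu A_\mu\times\bigr)^j\,\mathcal D\,(b\times A_0),$$

where each derivative acts on everything to its right. At one loop,

$$X=-N\int_k\frac{D_{00}(k)}{k^2H_1}=-N\alpha_2\mathcal I,$$

which agrees with the $q=0$ result of [2].

At two loops, $W$ supplies one, two or three fields. Subdiagrams with no external momentum are scaleless and vanish. The remaining terms are $N^2(X_a+X_b+X_c+X_d)$.

**(a) One field from $W$.** These diagrams are the one-loop corrections to the ghost line, the gluon line and the vertex $b\times A_0$. Let $G_k=G|_{s=k^2}$. The ghost propagator is multiplied by $1+N\alpha_1G_k$, and the transverse gluon propagator by $1+NPG_k$, where [5]

$$P=\frac{3d-2}{d-1}+(2d-7)\xi-\frac{d-4}4\xi^2-\frac{4T_Fn_l}{C_A}\,\frac{d-2}{d-1}.$$

The two vertex corrections replace $v_\nu$ by $v_\nu+N\Lambda_{\nu\sigma}v_\sigma$, with

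$$\Lambda_{\nu\sigma}=\int_l\frac{k_\mu D_{\mu\sigma}(l)p_\nu}{l^2p^2}+\int_l\frac{k_\mu D_{\mu\rho}(p)}{l^2}\bigl[(p-l)_\nu D_{\rho\sigma}(l)-\delta_{\rho\nu}(p+k)_\alpha D_{\alpha\sigma}(l)+(k+l)_\rho D_{\nu\sigma}(l)\bigr].$$

In units of $G_k$, the traces of these two integrals are $\Lambda_L$ and $(d-1)\Lambda_T$, where

$$\Lambda_L=-\frac{(d-2)\bigl(4+(d-5)\xi\bigr)}8,\qquad \Lambda_T=\frac{10-3d}2-\frac{4d^2-33d+58}8\xi+\frac{(d-2)(d-6)}{16}\xi^2 .$$

Their contractions with $k_\nu k_\sigma/k^2$ are

$$-\frac{d-2}2-\frac{d^2-9d+16}{16}\xi\qquad\text{and}\qquad-\frac{(d-1)(d-4)}{16}\xi ,$$

which add up to $\Lambda_L$. Hence $\Lambda_L$ and $\Lambda_T$ are the longitudinal and transverse eigenvalues of $\Lambda/G_k$. Integrating over $k$, with $k_0^2\to-1$, gives

$$X_a=-(\Lambda_T+P)(m_2+m_3)+(1-\xi)\Lambda_Lm_3-\alpha_1(m_2+\xi m_3). \tag{30}$$

**(b) Two fields from $W$, both contracted with $\theta$.** The uncrossed diagram has colour factor $(C_A/2)^2$. The crossed one vanishes, because $t^at^et^cf^{acd}f^{dbe}=0$. Thus

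$$X_b=\int_k\int_l\frac{ik_\mu D_{\mu0}(p)D_{00}(l)}{k^2l^2H_1H_2}=\int_k\int_l\frac{(x-\xi z\,k\cdot p/p^2)(1+\xi y^2/l^2)}{k^2l^4p^2H_1H_2}.$$

Every factor $z=H_2-H_1$ removes a heavy denominator. The rules of Sect. 3.3 give

$$\begin{aligned}X_b={}&J_{12}-m_2+\xi\Bigl[J_{13}-\frac{d^2-10d+20}2m_2-\frac{3d^2-23d+46}4m_3\Bigr]\\&+\frac{\xi^2}{16}\bigl[(d-2)(d-6)m_2+(d^3-16d^2+92d-160)m_3\bigr].\end{aligned} \tag{31}$$

**(c) Two fields from $W$, joined to $\theta$ by a three-gluon vertex.** Using (29),

$$X_c=\int_k\int_l\frac{iT(D(k)v,D(p)v,D(l)v)}{k^2H_1H_2}=\int_k\int_l\frac{-\xi\sum_{i=1}^9\tau_i+\frac12\xi^2\sum_{i=10}^{12}\tau_i}{k^4l^2p^2H_1H_2}. \tag{32}$$

The numerators $\tau_i$ and their integrals are as follows.

| $i$ | $\tau_i$ | integral |
|---|---|---|
| 1 | $xp^2/k^2$ | $\rho_3\mathcal I^2$ |
| 2 | $-xl^2/k^2$ | $n_{0,3}-n_{-1,3}$ |
| 3 | $zk^2/p^2$ | $0$ |
| 4 | $-zl^2/p^2$ | $\rho_2n_{-2,2}$ |
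| 5 | $yp^2/l^2$ | $\rho_2^2\mathcal I^2$ |
| 6 | $-yk^2/l^2$ | $-J_{12}-(d-3)m_2$ |
| 7 | $x^2(z-y)/k^2$ | $-J_{13}-\frac18(d-2)m_2+\frac18(5d^2-36d+76)m_3$ |
| 8 | $z^2(x+y)/p^2$ | $-\frac14(d-5)m_2+\frac14(3d^2-31d+72)m_3$ |
| 9 | $-y^2(x+z)/l^2$ | $-J_{22}+\frac14m_2-\frac14(13d-40)m_3$ |
| 10 | $zy(z-y)k^2/(l^2p^2)$ | $-\frac12(d-4)(m_2+4m_3)$ |
| 11 | $xz(x+z)l^2/(k^2p^2)$ | $-\rho_2(n_{-2,3}-3n_{-1,3}+2n_{0,3})$ |
| 12 | $-xy(x+y)p^2/(k^2l^2)$ | $-2\rho_2\rho_3\mathcal I^2$ |

**(d) Three fields from $W$.** One field is contracted with $\theta$, and the other two with each other. At $C_R=0$ the second gluon must span the attachment point of the first, which gives a colour factor $-C_A/2$. Therefore

$$X_d=-\int_k\int_l\frac{D_{00}(k)D_{00}(l)}{k^2H_1H_2(1-x-y)}.$$

Inserting $1=H_1+H_2-(1-x-y)$, we find

$$\begin{aligned}X_d&=\alpha_1\alpha_2\mathcal I^2-\alpha_1\bigl[n_{-1,2}+\xi(n_{-1,3}-2n_{0,3}+n_{1,3})\bigr]-\alpha_2\bigl[n_{-3,1}+\xi(n_{-3,2}-2n_{-2,2}+n_{-1,2})\bigr]\\&=\alpha_1\alpha_2\left[\mathcal I^2-\frac{4(d-4)(d-6)}{(d-3)(d-5)}u\right].\end{aligned} \tag{33}$$

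In the sum of (30)–(33), the integrals $J_{ab}$ appear only as $(1+\xi)J_{12}+\xi(2J_{13}+J_{22})$. Substituting (12) and (14) into $\hat A_2=2N^2(X_a+X_b+X_c+X_d)$ gives (25) and (26).
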